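\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{frontmatter}

\title{Asynchronous Multi-Bit \emph{Physarum} Adders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plasmodium of \emph{Physarum polycephalum} thickens the tubes that carry flow and abandons the others. Jones and Adamatzky (2010) simulated a one-bit half-adder based on the plasmodium's growth. It failed on one of its four inputs and was prone to timing errors. Later \emph{Physarum} adders also handle a single bit. We construct an $n$-bit adder for every $n$ and prove it correct in the standard flow model of tube adaptation. The adder is a planar network of $7n$ channels. Each input bit is applied once, and the carries are passed by the plasmodium itself. The correct sum appears for every input, from every positive initial state, and whatever the adaptation rates of the tubes and the arrival times of the inputs. It survives bounded errors in lengths and fluxes. From a uniform initial state it appears within $O(n^2)$ relaxation times. The total length of the channels is $9n^2+19n$. We show that this order is optimal: with unit inputs, any adder that tolerates length errors $\delta$ has total length at least $\delta n^2/16$.
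\end{abstract}

\end{frontmatter}

\section{Introduction}

The plasmodium of the slime mould \emph{Physarum polycephalum} is one large cell that moves its cytoplasm through a network of tubes. Busy tubes widen and idle tubes decay. This feedback lets the plasmodium find the shortest route through a maze~\cite{nakagaki}. Tero, Kobayashi and Nakagaki expressed it as a system of differential equations~\cite{tero}, which has become the standard mathematical model of the network. The model is known to solve shortest path and transportation problems~\cite{bmv,becker,fcp,kkm}.

Logical circuits have been built on other behaviours of the organism. Tsuda, Aono and Gunji made gates from plasmodia that grow towards food and avoid each other~\cite{tsuda}. Jones and Adamatzky simplified these gates and joined them into a one-bit half-adder in a particle simulation~\cite{ja}. Their circuit gives a wrong output on input $(0,0)$, needs its inputs to be copied by hand, and fails much more often than its separate gates, mostly through timing errors. Ballistic gates~\cite{ballistic}, modelled further in~\cite{floros}, also gave a half-adder in simulation. Gates based on oscillation frequency, cascaded in software, gave a half-adder and a full adder with accuracies of 65\% and 58.8\%~\cite{whiting}. The closest design to ours is the one-bit full adder of Jones, Whiting and Adamatzky~\cite{jwa}. It avoids branching and crossing by responding only to the number of ones in the input. Its input and output are converted outside the organism, and feeding one adder directly into another is left as future work. Multi-bit addition has been studied in other media, for example in~\cite{zhang}. We know of no \emph{Physarum} adder that passes its own carries over several bits, and of none with a proof of correctness.

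We give such an adder for any number of bits, in the model of~\cite{tero} (Theorem~\ref{thm:main}). We also show that its total length is optimal up to a constant factor (Theorem~\ref{thm:lower}). Both results are theorems about this model, which differs from the particle model of~\cite{ja}. No experiments or simulations are reported.

Section~\ref{sec:gates} describes the model and a full-adder gate, and cascades the gates. Section~\ref{sec:async} explains why growth alone cannot give an asynchronous adder and states the main theorem. We analyse the cheapest flows in the gates in Sect.~\ref{sec:static} and the dynamics of the adder in Sect.~\ref{sec:dynamic}. The lower bound is proved in Sect.~\ref{sec:lower}.

\section{\emph{Physarum} gates}
\label{sec:gates}

A network is a connected graph of junctions and channels. Channel $e$ has length $L_e>0$ and holds a tube of conductivity $D_e(t)>0$. One junction $o$, the \emph{ground}, is a reservoir at pressure $p_o=0$. Every other junction $v$ has a prescribed \emph{supply} $b_v$, positive for a source and negative for a sink. The ground takes up the balance.

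Channels conduct in both directions. To fix signs we orient each of them, and for $e=(vw)$ we write $\Delta p_e=p_v-p_w$. The pressures $p$ and fluxes $Q$ are determined by Poiseuille's law $Q_e=D_e\,\Delta p_e/L_e$ and by the condition that the net outflow at each $v\ne o$ is $b_v$. The tubes adapt according to
\begin{equation}
\dot D_e=r_e\,(|Q_e|-D_e).
\label{eq:dyn}
\end{equation}
This is the model of~\cite{tero} with linear response, with several sources and sinks as in~\cite{bmv}, and with an individual constant rate $r_e>0$ for each tube as in~\cite{kkm}.

The fluxes depend smoothly on $D>0$. They run down the pressure, so they contain no directed cycle, and $|Q_e|\le\sum_v|b_v|$. Hence
\begin{equation}
D_e(0)\,\mathrm e^{-r_et}\le D_e(t)\le\max\Big\{D_e(0),\sum_v|b_v|\Big\},
\label{eq:apriori}
\end{equation}
and~\eqref{eq:dyn} has a unique solution for all $t\ge0$.

An input {\sc Truth} is a unit source placed at an input junction, and {\sc False} is the absence of that source. An output channel shows {\sc Truth} if $D_e>1/2$ and {\sc False} if $D_e<1/2$.

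\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,j/.style={circle,draw,minimum size=9mm,inner sep=0pt}]
\node[j,label={above:$x_i+y_i-1$}] (a) at (0,2.2) {$a_i$};
\node[j] (v) at (2.5,2.2) {$v_i$};
\node[j,label={above:$+1$}] (u) at (5,2.2) {$u_i$};
\node[j] (n) at (7.8,2.2) {$a_{i+1}$};
\node[j,label={below:$-1$}] (w) at (0,0) {$w_i$};
\node[j] (m) at (2.5,0) {$m_i$};
\node[j,double] (o) at (7.8,0) {$o$};
\draw[->,dashed] (-1.8,2.2) -- node[below] {$c_i$} (a);
\draw[->] (a) -- node[above] {$3$} (v);
\draw[->] (a) -- node[left] {$3$} (w);
\draw[->] (m) -- node[above] {$3$} (w);
\draw[->,very thick] (v) -- node[left] {$1$} node[right] {sum $s_i$} (m);
\draw[->] (m) -- node[above] {$\ell_i$} (o);
\draw[->] (u) -- node[above] {$\ell_i$} (v);
\draw[->,very thick] (u) -- node[above] {$\ell_i$} node[below] {carry $c_{i+1}$} (n);
\end{tikzpicture}
\caption{Gate $i$ of the adder. Channels are labelled by lengths and junctions by supplies. The arrows only fix the sign of the flux.}
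\label{fig:gate}
\end{figure}

The full-adder gate is shown in Fig.~\ref{fig:gate}. It has five junctions $a,v,m,w,u$. Its seven channels satisfy
\[
|vm|=1,\qquad |av|=|aw|=|mw|=3,\qquad |mo|=|uv|=|ua^+|=\ell,
\]
where $a^+$ is the input junction of the next gate. There are constant unit sinks at $a$ and $w$ and a constant unit source at $u$. They play the part of the constant {\sc Truth} inputs of~\cite{tsuda,ja}. Both input bits and the incoming carry enter at $a$. The sum is read in $(vm)$, and the outgoing carry flows along $(ua^+)$.

As in~\cite{jwa}, only the number $k$ of arriving units matters. The intended behaviour is listed in Table~\ref{tab:flux}.
\begin{itemize}
\item If $k=0$, the source $u$ feeds the sink $a$ along $(uv)(va)$, and the ground feeds $w$ along $(om)(mw)$. Both outputs are empty.
\item If $k=1$, the arriving unit satisfies $a$. The unit from $u$ then follows $(uv)(vm)(mw)$ and passes through the sum channel.
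\item If $k=2$, the spare unit at $a$ feeds $w$ directly. The unit from $u$ leaves for $a^+$ as the carry, and the sum channel decays.
\item If $k=3$, one more unit drains along $(av)(vm)(mo)$. Both outputs carry flow.
\end{itemize}
A channel that is alternately used and cancelled by successive units of flow is the device behind Zadeh's networks~\cite{zadeh} and the counting gadgets of~\cite{disser}. Here it is combined with a carry of unit size that can drive another gate.

\begin{table}[t]
\centering
\begin{tabular}{l|c|rrrr}
channel & length & $k=0$ & $k=1$ & $k=2$ & $k=3$\\\hline
$(av)$ & $3$ & $-1$ & $0$ & $0$ & $1$\\
$(aw)$ & $3$ & $0$ & $0$ & $1$ & $1$\\
$(mw)$ & $3$ & $1$ & $1$ & $0$ & $0$\\
$(vm)$, sum & $1$ & $0$ & $1$ & $0$ & $1$\\
$(mo)$ & $\ell$ & $-1$ & $0$ & $0$ & $1$\\
$(uv)$ & $\ell$ & $1$ & $1$ & $0$ & $0$\\
$(ua^+)$, carry & $\ell$ & $0$ & $0$ & $1$ & $1$
\end{tabular}
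\caption{Intended fluxes in a gate that receives $k$ units.}
\label{tab:flux}
\end{table}

The adder $A_n$ consists of gates $i=0,\dots,n-1$ with a common ground, where
\[
\ell_i=6(n-i),\qquad a_i^+=a_{i+1},\qquad a_n=o.
\]
To add $x=\sum x_i2^i$, $y=\sum y_i2^i$ and a carry-in bit $c_0$, we place sources $x_i$ and $y_i$ at $a_i$ and a source $c_0$ at $a_0$. The $n+1$ outputs are the sum channels $(v_im_i)$ and the last carry channel $(u_{n-1}o)$. Separate input leads may be attached to $a_i$ if desired. A dead-end lead carries exactly the flux of its input and does not affect the rest of the network. The network $A_1$ with $c_0=0$ is a half-adder.

The adder has $7n$ channels, of total length $10n+3\sum_i\ell_i=9n^2+19n$. At most three channels meet at any junction other than the ground. No channels need to cross. To see this, put $o$ at the origin and, with $j=n-i$, put
\begin{gather*}
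u_i=(4j-1,2),\qquad v_i=(4j,2),\qquad a_i=(4j+1,2),\\
m_i=(4j,1),\qquad w_i=(4j+1,1).
\end{gather*}
Straight segments then meet only at their ends. No segment is longer than the channel it represents, so the prescribed lengths can be made up by meanders.

\section{Asynchronism}
\label{sec:async}

The gates of~\cite{ja} require their signals to arrive in a suitable order and within a time window. Some such requirement is unavoidable for any adder that relies on growth alone. The reason is the familiar monotonicity of order-independent devices (compare~\cite{hlw}).

\begin{proposition}
\label{prop:growth}
Suppose that an output of a device, once reached by plasmodium, stays occupied. Then this output cannot compute $x\oplus y$ for all arrival times of the inputs.
\end{proposition}

\begin{proof}
Apply $x=1$ alone. If the device is correct, the output is occupied at some time $\tau$. Now apply $y=1$ after time $\tau$. The output stays occupied, although $1\oplus1=0$.
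\end{proof}

An asynchronous adder must therefore be able to withdraw an output. Equation~\eqref{eq:dyn} provides this, and it is enough.

\begin{theorem}
\label{thm:main}
Fix $n\ge1$ and inputs $x,y,c_0$ of $A_n$. Let each length differ from its nominal value by at most $1/18$. Let the absolute errors of the supplies add up to $\eta\le1/4$. Let the rates $r_e>0$ and the initial conductivities $D_e(0)>0$ be arbitrary, and put
\[
r=\min_e r_e,\qquad H=\max_e\,\max\{D_e(0),\,1-2\ln D_e(0)\}.
\]
Then at all times
\[
t\ \ge\ T=\frac{32\,H\,n\,(9n+20)}{r}
\]
the outputs show the $n+1$ binary digits of $x+y+c_0$. If $\eta=0$, the conductivities of the output channels converge to these digits.
\end{theorem}

For the uniform initial state $D_e(0)=1$ we have $H=1$. The theorem is proved in Sects.~\ref{sec:static} and~\ref{sec:dynamic}. Since the initial state is arbitrary, the adder needs neither a clock nor a reset.

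\begin{corollary}
\label{cor:async}
Under the same assumptions, let the input bits be switched on and off finitely many times, in any order, up to time $\tau$. Then the outputs show the sum of the final inputs from time $\tau+T$ onwards, with $H$ replaced by $\max\{H+2\tau\max_er_e,\ 3n+2\}$ in the formula for $T$.
\end{corollary}

\begin{proof}
For every input $\sum_v|b_v|\le3n+2$. By~\eqref{eq:apriori}, the state $D(\tau)$ is positive and its value of $H$ is at most the stated one. Apply Theorem~\ref{thm:main} from time $\tau$.
\end{proof}

\section{Analysis of \emph{Physarum} gate behaviours}
\label{sec:static}

A \emph{flow} $g$ assigns a real flux to each channel. It is a flow \emph{for $b$} if its net outflow at each $v\ne o$ is $b_v$, and a \emph{circulation} if all net outflows vanish. Its cost is $\cost(g)=\sum_eL_e|g_e|$. A flow for $b$ of least cost is called \emph{optimal}.

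We call $h$ a \emph{part} of $g$ if every $h_e$ lies between $0$ and $g_e$. We use two standard facts. First, every flow $g$ is a sum of flows along simple paths and cycles, each of which is a part of $g$. The paths run from junctions with positive net outflow to junctions with negative net outflow~\cite[Sect.~3.5]{amo}. Second, if $h$ is a part of $g-f$, then
\begin{equation}
\cost(f+h)+\cost(g-h)\le\cost(f)+\cost(g).
\label{eq:swap}
\end{equation}
Indeed, $f_e+h_e$ and $g_e-h_e$ lie between $f_e$ and $g_e$ and have the same sum, and the absolute value is convex.

\subsection{Individual gates}

Fix the inputs of $A_n$ and let $b$ be the nominal supplies. Define
\[
k_i=x_i+y_i+c_i,\qquad c_{i+1}=\lfloor k_i/2\rfloor,\qquad s_i=k_i-2c_{i+1}.
\]
Then $s_0,\dots,s_{n-1},c_n$ are the binary digits of $x+y+c_0$. Let $f$ be the flow given in gate $i$ by column $k_i$ of Table~\ref{tab:flux}. In every column
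\begin{gather*}
f_{av}+f_{aw}=k-1,\qquad f_{aw}+f_{mw}=1,\qquad f_{uv}+f_{ua^+}=1,\\
f_{av}+f_{uv}=f_{vm}=f_{mw}+f_{mo}.
\end{gather*}
So $f$ is a flow for $b$, and its values on the outputs are the required digits. Call a channel \emph{active} if $f_e\ne0$ and \emph{idle} otherwise.

Channels conduct both ways, so each gate acts back on the gate that feeds it. Woodhouse and Dunkel met this obstacle when joining gates defined by the ground states of active flow networks, and overcame it by weighting the upstream gate more heavily~\cite{woodhouse}. Our lengths $\ell_i$ serve the same purpose. The next lemma shows that a constant increment per gate suffices.

\begin{lemma}
\label{lem:pressure}
For the nominal lengths there are numbers $\pi_v$, with $\pi_o=0$, such that $\Delta\pi_e=f_eL_e$ on active channels and $|\Delta\pi_e|\le L_e-1$ on idle channels.
\end{lemma}

\begin{table}[t]
\centering
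\begin{tabular}{l|cccc}
 & $k=0$ & $k=1$ & $k=2$ & $k=3$\\\hline
$\pi_a$ & $-\ell-3$ & $-\ell$ & $\ell$ & $\ell+4$\\
$\pi_v$ & $-\ell$ & $-\ell+2$ & $\ell-1$ & $\ell+1$\\
$\pi_m$ & $-\ell$ & $-\ell+1$ & $\ell-1$ & $\ell$\\
$\pi_w$ & $-\ell-3$ & $-\ell-2$ & $\ell-3$ & $\ell+1$\\
$\pi_u$ & $0$ & $2$ & $\pi^++\ell$ & $\pi^++\ell$\\\hline
$\Delta\pi_{av}$ & $-3^*$ & $-2$ & $1$ & $3^*$\\
$\Delta\pi_{aw}$ & $0$ & $2$ & $3^*$ & $3^*$\\
$\Delta\pi_{mw}$ & $3^*$ & $3^*$ & $2$ & $-1$\\
$\Delta\pi_{vm}$ & $0$ & $1^*$ & $0$ & $1^*$\\
$\Delta\pi_{mo}$ & $-\ell^*$ & $-\ell+1$ & $\ell-1$ & $\ell^*$\\
$\Delta\pi_{uv}$ & $\ell^*$ & $\ell^*$ & $\pi^++1$ & $\pi^+-1$\\
$\Delta\pi_{ua^+}$ & $-\pi^+$ & $2-\pi^+$ & $\ell^*$ & $\ell^*$
\end{tabular}
\caption{Pressures and pressure drops in a gate. Here $\pi^+$ is the pressure at $a^+$, and stars mark the active channels.}
\label{tab:pressure}
\end{table}

\begin{proof}
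In gate $i$ use column $k_i$ of the upper part of Table~\ref{tab:pressure}, with $\ell=\ell_i$. The resulting drops are listed in the lower part. The claim can be read off for all entries except the four that involve $\pi^+$.

The first row shows that $-\ell-3\le\pi_a\le\ell+4$ in every gate. The next gate has parameter $\ell-6$, so
\[
-\ell+3\le\pi^+\le\ell-2 .
\]
This also holds in the last gate, where $\ell=6$ and $\pi^+=0$. Hence each of $\pi^++1$, $\pi^+-1$, $-\pi^+$ and $2-\pi^+$ has absolute value at most $\ell-1$.
\end{proof}

\subsection{Errors in lengths and supplies}

For the rest of this section each length may differ from its nominal value by up to $1/18$. Costs refer to the actual lengths.

\begin{lemma}
\label{lem:gap}
The active channels form a forest, and for every circulation $h$
\[
\cost(f+h)\ \ge\ \cost(f)+\frac12\sum_{e\ \mathrm{idle}}|h_e| .
\]
\end{lemma}

\begin{proof}
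Exactly one channel at each $u_i$ is active, so $u_i$ is a leaf attached to $v_i$ or to $a_{i+1}$. The other active channels of a gate form the following paths:
\[
\begin{array}{ll}
k=0:\ (av)\text{ and }(wm)(mo), & k=1:\ (vm)(mw),\\
k=2:\ (aw), & k=3:\ (wa)(av)(vm)(mo).
\end{array}
\]
Paths in different gates meet only at $o$, so we have a forest. Root the tree containing $o$ at $o$, and root the other trees anywhere. From the list, every junction is at most four channels away from its root.

Take $\pi$ from Lemma~\ref{lem:pressure}. Keep its values at the roots and change the other values so that $\Delta\pi_e=f_eL_e$ holds on active channels with the actual lengths. Each value moves by at most $4/18$. On an idle channel the margin of $1$ loses at most $4/18$ at each end and $1/18$ in the length. Thus $|\Delta\pi_e|\le L_e-1/2$ on idle channels. It follows that
\[
L_e|f_e+h_e|-L_e|f_e|\ \ge\
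\begin{cases}
h_e\Delta\pi_e & \text{if $e$ is active},\\
h_e\Delta\pi_e+|h_e|/2 & \text{if $e$ is idle}.
\end{cases}
\]
Sum over $e$, and note that $\sum_eh_e\Delta\pi_e=0$ for a circulation.
\end{proof}

\begin{lemma}
\label{lem:near}
Let $\sum_{v\ne o}|b'_v-b_v|\le\eta$, and let $F'$ be the least cost of a flow for $b'$. Then every flow $g$ for $b'$ satisfies, on every channel,
\[
|g_e-f_e|\le\eta+2\,(\cost(g)-F').
\]
\end{lemma}

\begin{proof}
Decompose $g-f$ into paths and cycles. The paths carry at most $\eta$ in total. Let the cycles carry $\omega$ in total, and let $h$ be their sum. Then $|g_e-f_e|\le\eta+\omega$.

Each cycle contains an idle channel, and the cycles do not cancel one another. So $\sum_{e\ \mathrm{idle}}|h_e|\ge\omega$. Since $g-h$ is a flow for $b'$, inequality~\eqref{eq:swap} and Lemma~\ref{lem:gap} give
\[
\cost(g)-F'\ge\cost(g)-\cost(g-h)\ge\cost(f+h)-\cost(f)\ge\omega/2 .
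\qedhere
\]
\end{proof}

In particular, when $\eta=0$ the intended flow $f$ is the only optimal flow.

\section{Analysis of the multi-bit adder}
\label{sec:dynamic}

Convergence of~\eqref{eq:dyn} to a unique optimal flow is known~\cite{becker,fcp,kkm}. We need a bound on the time, and we must allow ties caused by the supply errors. We use the Lyapunov function introduced in~\cite{fdcp} and studied in~\cite{fcp,kkm},
\begin{equation}
\Lambda=\frac12\sum_eL_e\Big(\frac{Q_e^2}{D_e}+D_e\Big)
=\cost(Q)+\sum_eL_e\frac{(|Q_e|-D_e)^2}{2D_e}.
\label{eq:lyap}
\end{equation}
We combine it with a relative entropy, as Bonifaci did for related dynamics~\cite{bon1,bon2}. For $D>0$ and $q\ge0$ put
\[
\varphi(D,q)=D-q+q\ln(q/D)\ \ge0,\qquad\text{with }\varphi(D,0)=D .
\]

\begin{lemma}
\label{lem:time}
In any network with fixed supplies, let $f^*$ be an optimal flow and $F$ its cost. Put $K(t)=\sum_e(L_e/r_e)\,\varphi(D_e(t),|f^*_e|)$. Then
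\[
\Lambda(t)-F\le K(0)/t\qquad\text{for all }t>0 .
\]
If the optimal flow is unique, then $D_e(t)\to|f^*_e|$ on every channel.
\end{lemma}

\begin{proof}
Let $E=\sum_eL_eQ_e^2/D_e$. By Thomson's principle, $Q$ minimises this expression among all flows with the given supplies. Hence $\partial E/\partial D_e=-L_eQ_e^2/D_e^2$, and
\[
\dot\Lambda=\frac12\sum_er_eL_e\Big(1-\frac{Q_e^2}{D_e^2}\Big)(|Q_e|-D_e)\le0 .
\]
Next, using $L_e|Q_e|/D_e=|\Delta p_e|$,
\begin{align*}
\dot K&=\sum_eL_e\Big(1-\frac{|f^*_e|}{D_e}\Big)(|Q_e|-D_e)\\
&=\cost(Q)-\sum_eL_eD_e-\sum_e|f^*_e|\,|\Delta p_e|+F .
\end{align*}
The flows $f^*$ and $Q$ have the same supplies, so
\[
\sum_e|f^*_e|\,|\Delta p_e|\ge\sum_ef^*_e\Delta p_e=\sum_{v\neq o}b_vp_v=\sum_eQ_e\Delta p_e=E .
\]
Therefore $\dot K\le\cost(Q)-2\Lambda+F\le F-\Lambda$. Since $\Lambda$ does not increase and $K\ge0$,
\[
t\,(\Lambda(t)-F)\le\int_0^t(\Lambda(s)-F)\,ds\le K(0).
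\]

For the last claim note that $\cost(Q)\ge F$. By~\eqref{eq:lyap}, $\cost(Q)\to F$ and $(|Q_e|-D_e)^2/D_e\to0$. The fluxes are bounded and all their limit points are optimal, so uniqueness gives $Q\to f^*$. The conductivities are bounded by~\eqref{eq:apriori}, so $|Q_e|-D_e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f^*$ be an optimal flow for the actual lengths and supplies, and let $F$ be its cost. By Lemma~\ref{lem:near}, $|f^*_e|\le5/4$. For $0\le q\le5/4$ we have $q\ln q-q\le0$. So $\varphi(D,q)\le D$ if $D\ge1$, and $\varphi(D,q)\le1-2\ln D$ if $D<1$. The total length is at most $9n^2+19n+7n/18\le n(9n+20)$. Hence $K(0)\le Hn(9n+20)/r$, and Lemma~\ref{lem:time} gives
\[
\Lambda(t)-F\le1/32\qquad\text{for }t\ge T .
\]

Fix such a $t$ and an output channel $e$. Its correct digit is $f_e\in\{0,1\}$. Put $q=|Q_e(t)|$. Since $\cost(Q)\le\Lambda$, Lemma~\ref{lem:near} gives $|q-f_e|\le1/4+2/32=5/16$. So $q$ lies on the correct side of $1/2$, at distance at least $3/16$ from it.

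Suppose that $D_e(t)$ does not lie strictly on the same side. Then $1/2$ lies between $q$ and $D_e(t)$. The function $D\mapsto(q-D)^2/(2D)$ increases as $D$ moves away from $q$, and it equals $(q-1/2)^2$ at $D=1/2$. Using~\eqref{eq:lyap}, $\cost(Q)\ge F$ and $L_e\ge17/18$, we obtain
\[
\Lambda(t)-F\ \ge\ \frac{17}{18}\Big(\frac3{16}\Big)^2=\frac{17}{512}>\frac1{32},
\]
a contradiction. Thus every output is correct. If $\eta=0$, then $f$ is the only optimal flow, and Lemma~\ref{lem:time} gives $D_e(t)\to|f_e|$.
\end{proof}

\section{Outcomes of cascading: a lower bound on length}
\label{sec:lower}

The gates of $A_n$ grow longer towards the least significant bit, so the total length is quadratic. We now show that no other design avoids this.

Consider any network, planar or not, with integer constant supplies. Assign to each variable $x_i,y_i$ ($0\le i<n$) a junction, which receives one more unit of supply when the variable is $1$. These junctions need not be distinct. Choose output channels $e_0,\dots,e_n$, and let $\delta>0$ be smaller than every length. We call the network an \emph{$n$-bit adder with tolerance $\delta$} if the following holds for all $x,y$ and all lengths within $\delta$ of the nominal ones: under~\eqref{eq:dyn} with $r_e=1$ and $D_e(0)=1$, each $e_j$ shows digit $j$ of $x+y$ at all sufficiently large times.

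By Theorem~\ref{thm:main}, $A_n$ with $c_0=0$ has tolerance $1/18$. Multiplying all lengths by a common factor does not change $Q$ or $D$. So for every $\delta$ there is an adder with tolerance $\delta$ and total length $18\delta(9n^2+19n)$.

\begin{theorem}
\label{thm:lower}
For $n\ge3$, every $n$-bit adder with tolerance $\delta$ has total length at least $\delta n^2/16$.
\end{theorem}

The idea is that a carry started at position $k$ can be made to travel further in $n-k$ successive steps. Each step raises the cost of a unit supplied at $y_k$, compared with a unit supplied at a lower position, by at least $\delta$. This forces the input junctions apart.

Call the lengths \emph{generic} if no sum $\sum\pm L_e$ over a non-empty set of channels is zero. We may move the lengths and reduce $\delta$ by arbitrarily small amounts, because the claimed bound is continuous in both. We therefore assume that the lengths are generic, and that they stay generic when any one output channel is shortened by $\delta$.

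For generic lengths the support of an optimal flow contains no cycle. Otherwise, pushing a small flux round the cycle in one of the two directions would lower the cost. The optimal flow is also unique. If there were two, almost every point of the segment between them would be an optimal flow whose support contains the support of their difference, and hence a cycle. Finally, a flow on a forest with integer supplies is integer. By Lemma~\ref{lem:time}, the optimal flow is therefore zero on $e_j$ exactly when digit $j$ of the sum is zero.

We identify an input with the set $z$ of variables equal to $1$, and write $z+\alpha$ for $z\cup\{\alpha\}$. Let $f^z$ be the optimal flow for input $z$ and $F(z)$ its cost.

\begin{lemma}
\label{lem:margin}
Suppose that digit $j$ of the sum is $0$ for input $z$. If $g$ is an integer flow for $z$ that is non-zero on $e_j$, then $\cost(g)\ge F(z)+\delta$.
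\end{lemma}

\begin{proof}
Shorten $e_j$ by $\delta$, and let $\cost'$ and $f'$ be the new cost and the new optimal flow. The adder is still correct, so $f'$ is zero on $e_j$. Hence
\[
F(z)\le\cost(f')=\cost'(f')\le\cost'(g)\le\cost(g)-\delta .\qedhere
\]
\end{proof}

For three distinct variables $\alpha,\beta,\gamma$ outside $z$ put
\[
S_\gamma=F(z+\alpha+\beta)+F(z+\gamma),
\]
and define $S_\alpha$ and $S_\beta$ symmetrically. Part (a) of the next lemma is the known exchange property of minimum-cost flows (see~\cite{granot,murota}). Part (b) is the strict form that we need.

\begin{lemma}
\label{lem:exchange}
\begin{itemize}
\item[(a)] $S_\gamma\ge\min\{S_\alpha,S_\beta\}$.
\item[(b)] Suppose that some digit of the sum is $1$ for $z+\alpha+\beta$, and is $0$ for each of $z+\alpha$, $z+\beta$, $z+\gamma$, $z+\alpha+\gamma$ and $z+\beta+\gamma$. Then $S_\gamma\ge S_\beta+\delta$.
\end{itemize}
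\end{lemma}

\begin{proof}
Let $g=f^{z+\alpha+\beta}$ and $g'=f^{z+\gamma}$. The integer flow $g-g'$ has unit sources at the junctions of $\alpha$ and $\beta$, and unit sinks at the junction of $\gamma$ and at $o$. By flow decomposition it has a part $h$ that is a unit flow along a path from the junction of $\alpha$ or of $\beta$ to the junction of $\gamma$. We take $h=0$ if the junction of $\gamma$ is one of those two.

If the path starts at $\alpha$, then $g-h$ and $g'+h$ are integer flows for $z+\beta+\gamma$ and $z+\alpha$. If it starts at $\beta$, they are integer flows for $z+\alpha+\gamma$ and $z+\beta$. By~\eqref{eq:swap} their costs add up to at most $S_\gamma$. This proves (a).

In case (b), $g+g'$ is non-zero on the output channel of the digit in question. So one of $g-h$ and $g'+h$ is non-zero there too. By Lemma~\ref{lem:margin},
\[
S_\gamma\ge\min\{S_\alpha,S_\beta\}+\delta .
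\]
If $S_\alpha<S_\beta$, then $S_\alpha$ is smaller than both $S_\beta$ and $S_\gamma$. This contradicts (a) with $\alpha$ and $\gamma$ interchanged. Hence the minimum is $S_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Y_i$ be the junction of $y_i$, and let $\dist$ denote distance along channels. Fix $i<k<n$. For $k\le j\le n$ put $z_j=\{x_k,\dots,x_{j-1}\}$, an input whose sum is $2^j-2^k$. Define
\[
G_j=F(z_j+y_k)-F(z_j+y_i).
\]
A unit of supply can be moved between $Y_i$ and $Y_k$ along a shortest route, so $|G_j|\le\dist(Y_i,Y_k)$.

For $k\le j<n$ take $z=z_j$, $\alpha=x_j$, $\beta=y_k$ and $\gamma=y_i$. The sum for $z+\alpha+\beta$ is $2^{j+1}$. The sums for the other five inputs in Lemma~\ref{lem:exchange}(b) are smaller than $2^{j+1}$, because $i<k\le j$. So the lemma applies with digit $j+1$, and
\[
G_{j+1}-G_j=S_\gamma-S_\beta\ge\delta .
\]
Summing over $j$ gives $(n-k)\delta\le G_n-G_k\le2\dist(Y_i,Y_k)$.

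Consequently the $\lceil n/2\rceil\ge2$ junctions $Y_0,\dots,Y_{\lceil n/2\rceil-1}$ are at mutual distances of at least $n\delta/4$. Regard the channels as line segments. The open balls of radius $n\delta/8$ about these junctions are disjoint. Each ball contains channels of total length at least $n\delta/8$, namely the start of a shortest route to another of the junctions. So the total length is at least $\lceil n/2\rceil\,n\delta/8\ge\delta n^2/16$.
\end{proof}

The least total length of an $n$-bit adder with tolerance $\delta$ is thus $\Theta(\delta n^2)$. In particular, no gate of fixed size can be repeated to give adders of every width with a fixed tolerance.

\section{Discussion}
\label{sec:discussion}

Jones and Adamatzky concluded that errors of timing and errors at junctions would severely limit larger \emph{Physarum} circuits~\cite{ja}. Proposition~\ref{prop:growth} supports that view for circuits based on growth alone. When the computation is done by the adaptation of tubes, neither kind of error persists. A late input or a wrongly placed tube only changes the state from which the network relaxes. Fusion of plasmodia is harmless, since the whole adder is one plasmodium. The zero input needs no special treatment, and the number of bits is unrestricted.

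The interference between cascaded gates, suspected in~\cite{ja}, has an exact counterpart in the flow model. Theorems~\ref{thm:main} and~\ref{thm:lower} show that it can be overcome with quadratic total length and with no less.

These guarantees have limits. They assume the linear law~\eqref{eq:dyn} and steady prescribed supplies, which idealise the oscillating streaming of the organism. Imposing many such supplies on a living plasmodium is an experimental problem that we have not addressed. The length tolerance is absolute, so the longest channels need a relative precision of order $1/n$. The supply tolerance bounds the sum of the errors over all junctions. The lower bound concerns unit inputs and integer constant supplies, and we do not claim that the time bound is optimal. It remains open whether the adder settles in nearly linear time, and whether some design tolerates a fixed error in every supply at once. The seven-channel half-adder $A_1$ is the natural first case to try in the laboratory.

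\begin{thebibliography}{99}

\bibitem{nakagaki} T.~Nakagaki, H.~Yamada, \'A.~T\'oth, Maze-solving by an amoeboid organism, Nature 407 (2000) 470.

\bibitem{tero} A.~Tero, R.~Kobayashi, T.~Nakagaki, A mathematical model for adaptive transport network in path finding by true slime mold, J. Theor. Biol. 244 (2007) 553--564.

\bibitem{bmv} V.~Bonifaci, K.~Mehlhorn, G.~Varma, Physarum can compute shortest paths, J. Theor. Biol. 309 (2012) 121--133; arXiv:1106.0423.

\bibitem{becker} R.~Becker, V.~Bonifaci, A.~Karrenbauer, P.~Kolev, K.~Mehlhorn, Two results on slime mold computations, arXiv:1707.06631.

\bibitem{fcp} E.~Facca, F.~Cardin, M.~Putti, Physarum dynamics and optimal transport for basis pursuit, arXiv:1812.11782.

\bibitem{kkm} A.~Karrenbauer, P.~Kolev, K.~Mehlhorn, Convergence of the non-uniform Physarum dynamics, arXiv:1901.07231.

\bibitem{tsuda} S.~Tsuda, M.~Aono, Y.-P.~Gunji, Robust and emergent Physarum logical-computing, BioSystems 73 (2004) 45--55.

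\bibitem{ja} J.~Jones, A.~Adamatzky, Towards Physarum binary adders, BioSystems 101 (2010) 51--58; arXiv:1005.2303.

\bibitem{ballistic} A.~Adamatzky, Slime mould logical gates: exploring ballistic approach, arXiv:1005.2301.

\bibitem{floros} T.~Floros, K.-A.~Tsakalos, N.~Dourvas, M.-A.~Tsompanas, G.~Ch.~Sirakoulis, Unconventional bio-inspired model for design of logic gates, arXiv:2002.05767.

\bibitem{whiting} J.~G.~H.~Whiting, B.~P.~J.~de Lacy Costello, A.~Adamatzky, Slime mould logic gates based on frequency changes of electrical potential oscillation, BioSystems 124 (2014) 21--25.

\bibitem{jwa} J.~Jones, J.~G.~H.~Whiting, A.~Adamatzky, Quantitative transformation for implementation of adder circuits in physical systems, BioSystems 134 (2015) 16--23; arXiv:1511.05865.

\bibitem{zhang} G.-M.~Zhang, I.~Wong, M.-T.~Chou, X.~Zhao, Towards constructing multi-bit binary adder based on Belousov--Zhabotinsky reaction, J. Chem. Phys. 136 (2012) 164108.

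\bibitem{zadeh} N.~Zadeh, A bad network problem for the simplex method and other minimum cost flow algorithms, Math. Programming 5 (1973) 255--266.

\bibitem{disser} Y.~Disser, M.~Skutella, The simplex algorithm is NP-mighty, ACM Trans. Algorithms 15 (2019), article 5.

\bibitem{hlw} A.~E.~Holroyd, L.~Levine, P.~Winkler, Abelian logic gates, arXiv:1511.00422.

\bibitem{amo} R.~K.~Ahuja, T.~L.~Magnanti, J.~B.~Orlin, Network Flows, Prentice Hall, 1993.

\bibitem{woodhouse} F.~G.~Woodhouse, J.~Dunkel, Active matter logic for autonomous microfluidics, Nature Commun. 8 (2017) 15169; arXiv:1610.05515.

\bibitem{fdcp} E.~Facca, S.~Daneri, F.~Cardin, M.~Putti, Numerical solution of Monge--Kantorovich equations via a dynamic formulation, J. Sci. Comput. 82 (2020) 68.

\bibitem{bon1} V.~Bonifaci, On the convergence time of a natural dynamics for linear programming, arXiv:1611.06729.

\bibitem{bon2} V.~Bonifaci, A Laplacian approach to $\ell_1$-norm minimization, arXiv:1901.08836.

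\bibitem{granot} F.~Granot, A.~F.~Veinott, Substitutes, complements and ripples in network flows, Math. Oper. Res. 10 (1985) 471--497.

\bibitem{murota} K.~Murota, Discrete Convex Analysis, SIAM, 2003.

\end{thebibliography}

\end{document}
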